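\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Potential level-lowering for $\GSp(4)$ without inner forms}
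\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove Sorensen's theorem that a cusp form on $\GSp(4)$, Iwahori-spherical at a place $w$ of norm $1$ mod $\ell$ and with irreducible residual Galois representation, is congruent to one with a tame principal series at $w$. The proof stays on the split group and needs no Jacquet-Langlands correspondence. By an Euler characteristic count, each of the four positive coroots fixes exactly one $\ell$th of the relevant cusp forms. Since $\ell>4$, some eigenform is fixed by none of them, and this is the form we want. The totally real base field may have any degree.
\end{abstract}

\section{Introduction}

Let $\ell$ be a prime. Once and for all, we identify $\bar{\Q}_\ell$ with $\C$.

\medskip

\noindent Modularity lifting arguments often require a modular deformation with little ramification. Skinner and Wiles [SW] saw that such a deformation is cheap if one allows a solvable base change. It is enough to trade a Steinberg component for a tamely ramified principal series, because the latter becomes unramified over a finite extension. Sorensen [Sor] carried out this trade for $\GSp_4$. The purpose of this paper is to give a simpler proof of his main result, Theorem C of [Sor].

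\medskip

\noindent Let $F$ be a totally real field of degree $d$, and let $G=\GSp(4)_{/F}$. Fix an irreducible algebraic representation $\xi$ of $G(F\otimes_\Q\C)$. Let $\Pi_\xi$ be the discrete series $L$-packet of $G(F\otimes_\Q\R)$ with the infinitesimal and central characters of $\xi$, and let $\Pi_\xi^+$ be any of its members. We write $q_v$ for the norm of a finite place $v$. We write $\pi\equiv\Pi$ (mod $\ell$) if the eigenvalues of the integral spherical Hecke operators are congruent at almost all places. A Galois representation $\rho_{\Pi,\ell}:\Gal_F\to\GL_4(\bar\Q_\ell)$ attached to $\Pi$ is normalized, by a Tate twist, so that the eigenvalues of the geometric Frobenius $\Frob_v$ are $q_v^{3/2}$ times the spin Satake parameters.

\medskip

\noindent{\bf Main Theorem.} {\it Let $\ell>3$. Let $\Pi$ be a cuspidal automorphic representation of $G$ with central character $\omega$ and infinity type $\Pi_\xi^+$, admitting a Galois representation $\rho_{\Pi,\ell}$ whose reduction $\bar\rho$ is irreducible. Let $w$ be a finite place such that
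\begin{itemize}
\item $\Pi_w$ has nonzero vectors fixed by an Iwahori subgroup $I_w$,
\item $q_w\equiv1$ (mod $\ell$).
\end{itemize}
Let $K^w=\prod_{v\neq w}K_v$ be any compact open subgroup with $\Pi_v^{K_v}\neq0$ for all finite $v\neq w$. Then $G$ has a cuspidal automorphic representation $\widetilde\Pi$, with central character $\omega$ and infinity type $\Pi_\xi^+$, such that
\begin{itemize}
\item $\widetilde\Pi\equiv\Pi$ (mod $\ell$),
\item $\widetilde\Pi_w$ is a full principal series $\widetilde\chi_1\times\widetilde\chi_2\rtimes\widetilde\chi$, the characters being at most tamely ramified,
\item $\widetilde\Pi_v^{K_v}\neq0$ for all finite $v\neq w$.
\end{itemize}}

\noindent In [Sor] the degree $d$ is even. There, $\Pi$ is moved to an inner form which is compact at infinity modulo the center, the congruence is found on that group, and the result is moved back. Most of the work goes into this Jacquet-Langlands correspondence. R\"osner and Weissauer [RW] have since established the correspondence in greater generality, and later work such as [Yam] still changes the local type on a compact form. The appeal of the compact form is that its mod $\ell$ modular forms lift to characteristic zero. On the split group, torsion in cohomology obstructs such lifting.

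\medskip

\noindent Our point is that nothing needs to be lifted. The number of cusp forms congruent to $\Pi$ is, up to sign, an Euler characteristic. It does not see torsion, and it depends only on the coefficients mod $\ell$. This removes the inner form, and with it the stabilization of its trace formula, the character relations of Weissauer and Shelstad, and the comparison of the two spectra. A short Jacquet module argument replaces Roche's types and Tadi\'c's criterion. We need not assume that $d$ is even, or that $w$ is odd.

\medskip

\noindent Three substantial theorems are quoted in the main argument. The first is Franke's description of the cohomology of arithmetic groups. The second is the weak transfer to $\GL_4$ of Cai, Friedberg and Kaplan. It supplies only temperedness at infinity; in [Sor], the temperedness of the new form is admitted as a conjecture. The third is Arthur's stabilization for $G$, which [Sor] quotes as well. It is needed only to select the member $\Pi_\xi^+$ of the packet. None of the three concerns congruences or transfer between inner forms.

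\medskip

\noindent Let $\zeta$ be a primitive $\ell$th root of unity. Sections 2--5 give the complete proof when
$$
\zeta+\zeta^{-1}\notin F,\quad\text{or the image of some $K_v$ in $\PGSp_4(F_v)$ has no element of order $\ell$.}\eqno(*)
$$
These are the sections to compare with [Sor], whose argument also needs a smallness condition. Indeed, its Section 3.3 identifies the reduction of the integral forms with the space of all mod $\ell$ forms, and this can fail when the arithmetic groups have $\ell$-torsion. Since the theorem is stated there for every level, we treat the remaining case in Section 6. That section has no counterpart in [Sor]. It alone uses the classification of the discrete spectrum, and only for temperedness at $w$.

\medskip

\noindent Several ideas are borrowed. Changing the type by a character which is trivial mod $\ell$ goes back to Carayol [Cay] and [SW]. Comparing two such types through Euler characteristics occurs in [ACC], in the derived version of Taylor's Ihara avoidance. Section 5 is a variant of the stability argument behind Lemma 3 of [Sor]. Section 6 uses auxiliary places of the kind introduced by Thorne [Tho] and Whitmore [Whi], and Smith theory in the manner of Treumann and Venkatesh [TV].

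\section{Principal series representations of $\GSp(4)$}

Here we work at a finite place $v$, with residue field $\F_v$. We define $G$ by an antidiagonal symplectic form. Let $Z$ be its center, $B$ the upper triangular Borel subgroup, $W$ the Weyl group, and
$$
T=\{\diag(t_1,t_2,\mu/t_2,\mu/t_1)\}.
$$
For the character $\vartheta=\chi_1(t_1)\chi_2(t_2)\chi(\mu)$ of $T(F_v)$, we write $\Ind(\vartheta)=\chi_1\times\chi_2\rtimes\chi$ for the normalized induction. As $\alpha$ runs over the four positive roots, $\vartheta\circ\alpha^\vee$ runs over $\chi_1$, $\chi_2$, $\chi_1\chi_2$ and $\chi_1\chi_2^{-1}$.

\medskip

\noindent Let $MN$ be a standard parabolic subgroup. Let $P\subset G(\OO_v)$ be the inverse image of $MN(\F_v)$, and $P_1$ that of $N(\F_v)$. By Proposition 6.7 of [MP], for admissible $\pi$ the projection to the Jacquet module is an isomorphism
\begin{equation}\label{jac}
\pi^{P_1}\overset{\sim}{\longrightarrow}(\pi_N)^{M\cap P_1}.
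\end{equation}
When $MN=B$, the group $P$ is the Iwahori subgroup $I$, and $I/I_1=T(\F_v)$.

\begin{lem}\label{ps}
Let $\theta$ be a character of $T(\F_v)$ of odd order, with $\theta\circ\alpha^\vee\neq1$ for every root $\alpha$. If an irreducible admissible $\pi$ contains the character $\theta$ of $I$, then $\pi=\Ind(\vartheta)$ for some $\vartheta$ extending $\theta$.
\end{lem}

\noindent{\it Proof}. By (\ref{jac}) and Frobenius reciprocity, $\pi$ embeds in such an $\Ind(\vartheta)$. Both maximal Levi subgroups are isomorphic to $\GL_2\times\GL_1$. A principal series of $\GL_2$ whose two characters have ramified ratio is unchanged when they are swapped. Inducing in stages, we get $\Ind(\vartheta)\simeq\Ind(s\vartheta)$ for all $s\in W$. The eight characters $s\vartheta$ are distinct, since $\chi_1^{\pm1}$, $\chi_2^{\pm1}$ are distinct on the units. They all occur in the Jacquet module of $\pi$, and that of $\Ind(\vartheta)$ has dimension eight. So $\Ind(\vartheta)/\pi$ has zero Jacquet module. Being a subquotient of a principal series, it is zero [Cas, \S6.3]. $\square$

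\section{Cohomology and Hecke algebras}

\subsection{Arithmetic models}

Let $L/\Q_\ell$ be a sufficiently large finite extension, with integers $\OO$, uniformizer $\lambda$ and residue field $k$. Let $V$ be the dual of $\xi$, realized over $L$, and let $V_\OO$ be a lattice stable under $\prod_{v|\ell}K_v$. Below, $K$ is an open subgroup of $K^wI_w$, and $\theta:K\to\OO^*$ is a smooth character trivial on $K\cap Z$. Let $\MM(K,\theta)$ be the module of functions $f:G(\A_F^f)\to V$ with
$$
f(g)\in g_\ell V_\OO,\qquad f(zgh)=\omega(z)\theta(h)f(g),\qquad z\in Z(\A_F^f),\ h\in K.
$$
These conditions are compatible, since the $\ell$-adic character attached to $\omega$ takes unit values. The action $(\gamma f)(g)=\gamma f(\gamma^{-1}g)$ of $G(F)$ factors through $\Gamma=\PGSp_4(F)$. We view $\MM(K,\theta)$ as a product of lattices $\Lambda_x$, indexed by the $\Gamma$-set
$$
\Omega=G(\A_F^f)/Z(\A_F^f)K.
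$$
There are finitely many orbits, and the stabilizers $\Gamma_x$ are arithmetic groups. By Shapiro's lemma,
$$
H^i(\Gamma,\MM(K,\theta))={\bigoplus}_{x\in\Gamma\backslash\Omega}H^i(\Gamma_x,\Lambda_x),
$$
which is finitely generated over $\OO$. Each $\Gamma_x$ acts properly on a contractible manifold of dimension $6d$. Hence a subgroup of $\Gamma_x$ without $\ell$-torsion has no cohomology above degree $6d$, with coefficients in any $\OO$-module.

\medskip

\noindent We omit $\theta$ when it is trivial, and a bar denotes reduction mod $\lambda$. Let $S$ consist of $w$, the places above $\ell$, and the places where $K$ differs from $G(\OO_v)$. The spherical Hecke algebra $\T$ over $\OO$, away from $S$, acts on $\MM(K,\theta)$ by sums of right translations. It commutes with $\Gamma$. Since $\Pi$ is cohomological, its eigenvalues are integral, and they define a maximal ideal $\m$ of $\T$.

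\subsection{Concentration in the middle degree}

We begin with an observation which will be used twice.

\begin{lem}\label{eig}
Let $r$ be a four-dimensional representation of a finite group over $\bar\F_\ell$, and let $\psi$ be a character. If $\psi(\sigma)$ is an eigenvalue of $r(\sigma)$ for every $\sigma$, then $r$ has a one-dimensional constituent.
\end{lem}

\noindent{\it Proof}. Twist so that $\psi=1$. Then $1\oplus\wedge^2r\oplus\wedge^4r$ and $r\oplus\wedge^3r$ have the same characteristic polynomials. By Brauer-Nesbitt, $1$ is a constituent of $r$ or of $\wedge^3r\simeq r^\vee\otimes\det r$. $\square$

\begin{df}
A system of Satake parameters for $G$ is decomposable if there are two or more cuspidal representations $\tau_j$ of $\GL_{n_j}$ with the following properties. Their Satake parameters together form the given spin parameters at almost all places, and their infinitesimal characters together form that of $\xi$, in the spin representation.
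\end{df}

\begin{lem}\label{dec}
A system congruent to that of $\Pi$ is not decomposable.
\end{lem}

\noindent{\it Proof}. At each real place, the infinitesimal character of $\xi$ consists of four distinct elements of $\frac12+\Z$. So if $n_j\leq2$, then $\tau_j\otimes|\det|^{-3/2}$ is an algebraic Hecke character, or comes from a Hilbert cusp form with weights at least two. Either way it has an $\ell$-adic Galois representation $r_j$ [Tay]. If the partition is $4=2+2$, Chebotarev's theorem gives $\bar\rho\simeq\bar r_1\oplus\bar r_2$. Otherwise some $n_j$ equals $1$, and Lemma \ref{eig} applies to $\bar\rho$ and $\bar r_j$. Both contradict irreducibility. $\square$

\begin{thm}\label{cfk}
Let $\pi$ be a cuspidal representation of $G$. There is an automorphic representation $\Sigma$ of $\GL_4$ whose $L$-parameter is the spin parameter of $\pi_v$, at every archimedean place and at almost every finite place $v$.
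\end{thm}

\noindent{\it Proof}. This is the main theorem of [CFK] for $\mathrm{GSpin}_5\simeq G$. The archimedean statement is part of their construction; see their introduction and \S2. $\square$

\begin{lem}\label{temp}
Let $\pi\equiv\Pi$ be cuspidal, with central character $\omega$ and the infinitesimal character of $\xi$. Then $\Sigma$ is cuspidal, and $\pi_\infty\in\Pi_\xi$.
\end{lem}

\noindent{\it Proof}. By Lemma \ref{dec}, the cuspidal support of $\Sigma$ has only one member. So $\Sigma$ is cuspidal and regular algebraic, hence essentially tempered at infinity [Clo, Lemme 4.9]. The same then holds for $\pi$. An essentially tempered representation with the infinitesimal and central characters of $\xi$ lies in $\Pi_\xi$. $\square$

\medskip

\noindent We now introduce the space of cusp forms we wish to count:
$$
\cS(K,\theta)={\bigoplus}_\pi\, m(\pi)\,\pi_f^{K,\theta}.
$$
The sum is over the cuspidal $\pi$ with central character $\omega$ and $\pi_\infty\in\Pi_\xi$, whose eigenvalues reduce to $\m$. Here $m(\pi)$ is the multiplicity, and $\pi_f^{K,\theta}$ is the subspace on which $K$ acts by $\theta$.

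\begin{lem}\label{mid}
$H^i(\Gamma,\MM(K,\theta))_\m\otimes_\OO\C$ is $\cS(K,\theta)$ for $i=3d$, and zero otherwise.
\end{lem}

\noindent{\it Proof}. By Franke's theorem [Fra, Theorem 18], $H^i(\Gamma,\MM(K,\theta))\otimes\C$ is the relative Lie algebra cohomology, with coefficients in $V$, of the automorphic forms with central character $\omega$ and type $(K,\theta)$. It is taken for the adjoint group, relative to a full maximal compact subgroup. Decompose it by cuspidal support [FS]. An eigensystem in the non-cuspidal part is induced from a cusp form on a proper Levi subgroup, and has the infinitesimal character of $\xi$. Such a system is decomposable, so it disappears at $\m$. In the cuspidal part, only $\pi_\infty\in\Pi_\xi$ occur, by Lemma \ref{temp}. Each of these has one-dimensional cohomology, placed in degree $3d$ [BW, II.5]. $\square$

\section{Congruences}

We call $K$ {\it good} if $H^i(\Gamma,\bar\MM(K))_\m=0$ for $i>6d$. This holds whenever the groups $\Gamma_x$ have no element of order $\ell$.

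\begin{lem}\label{euler}
If $K$ is good and $\theta$ has $\ell$-power order, then $\dim\cS(K,\theta)=\dim\cS(K)$.
\end{lem}

\noindent{\it Proof}. Since $\theta\equiv1$ (mod $\lambda$), we have $\bar\MM(K,\theta)=\bar\MM(K)$. Let $b_i$ be the rank of $H^i(\Gamma,\MM(K,\theta))_\m$, and let $c_i$ be the dimension of its $\lambda$-torsion, so that $c_0=0$. The long exact sequence for multiplication by $\lambda$ gives
$$
\dim_kH^i(\Gamma,\bar\MM(K))_\m=b_i+c_i+c_{i+1}.
$$
All terms vanish for $i>6d$, and the $c_i$ cancel in the alternating sum. Thus $\sum(-1)^ib_i$ is independent of $\theta$. By Lemma \ref{mid}, it equals $(-1)^{3d}\dim\cS(K,\theta)$. $\square$

\medskip

\noindent Let $I'\subset I_w$ be the inverse image of the prime-to-$\ell$ part of $T(\F_w)$. The abelian $\ell$-group $\Delta=I_w/I'$ acts on $\cS=\cS(K^wI')$, and this space is nonzero because of $\Pi$. Since $q_w\equiv1$ (mod $\ell$), each positive root $\alpha$ gives a subgroup $C_\alpha=\alpha^\vee(\mu_\ell)$ of $\Delta$ of order $\ell$. It meets the image of the center trivially. Let $J_\alpha\subset I_w$ be its inverse image.

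\begin{lem}\label{count}
Suppose the four groups $K^wJ_\alpha$ are good. Then some $\pi$ contributing to $\cS$ has $\pi_w=\Ind(\vartheta)$, with $\vartheta$ tame and of $\ell$-power order on $T(\OO_w)$.
\end{lem}

\noindent{\it Proof}. By Lemma \ref{euler}, the $\ell$ characters of $C_\alpha$ occur in $\cS$ equally often. Therefore
$$
{\sum}_{\alpha>0}\dim\cS^{C_\alpha}=\frac4\ell\dim\cS<\dim\cS.
$$
So some character of $\Delta$ occurring in $\cS$ is nontrivial on every $C_\alpha$. Now apply Lemma \ref{ps}. $\square$

\begin{lem}\label{tors}
Under the condition $(*)$, the groups $K^wJ_\alpha$ are good.
\end{lem}

\noindent{\it Proof}. An element of order $\ell$ in $\PGSp_4$ lifts uniquely to one of order $\ell$ in $\Sp_4$, and by uniqueness the lift is defined over the same field. Let $\gamma\in\Sp_4(F)$ be the lift of such an element of $\Gamma_x$. Its existence violates the second alternative in $(*)$. By Sylow's theorem in the image of $J_\alpha$, it is conjugate at $w$ to an element of $\alpha^\vee(\mu_\ell)$. For a suitable choice of $\zeta$, its eigenvalues are therefore
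\begin{equation}\label{types}
\text{(a)}\quad\zeta,\zeta,\zeta^{-1},\zeta^{-1},\qquad\text{or}\qquad\text{(b)}\quad\zeta,\zeta^{-1},1,1.
\end{equation}
Taking the trace gives $\zeta+\zeta^{-1}\in F$, which violates the first alternative. $\square$

\section{The infinity type}

So far we only know that $\pi_\infty$ is some member of $\Pi_\xi$. To prescribe it, we use Arthur's stabilization [Ar1]. The only proper elliptic endoscopic group of $G$ is $H=(\GL_2\times\GL_2)/\mathbb{G}_m$, and the theorem says that the distribution
$$
\phi\mapsto I^G_{\text{disc}}(\phi)-\tfrac14I^H_{\text{disc}}(\phi^H)
$$
is stable. Here $I_{\text{disc}}$ is the discrete part of the trace formula with central character $\omega$, and $\phi^H$ is the endoscopic transfer. The same holds for the part of this distribution with a given infinitesimal character and given Satake parameters [Ar2, \S3.3].

\begin{lem}\label{inf}
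For $\pi$ as in Lemma \ref{temp}, the representation $\Pi_\xi^+\otimes\pi_f$ is cuspidal automorphic.
\end{lem}

\noindent{\it Proof}. Take the part with the infinitesimal character and Satake parameters of $\pi$. The terms from $H$, from proper Levi subgroups, and from the residual spectrum have decomposable parameters. By Lemma \ref{dec} they are absent. Thus $\sum m(\pi')\tr\pi'$ is stable, where $\pi'$ runs over the cuspidal representations with these data. All have $\pi'_\infty\in\Pi_\xi$, by Lemma \ref{temp}.

Let $\phi_\infty$ be the difference of pseudo-coefficients [CD] of $\pi_\infty$ and $\Pi_\xi^+$. Since the two lie in one packet, the stable orbital integrals of $\phi_\infty$ vanish. Hence, for every $\phi_f$,
$$
{\sum}_{\pi'_f}\big(m(\pi_\infty\otimes\pi_f')-m(\Pi_\xi^+\otimes\pi_f')\big)\tr\pi'_f(\phi_f)=0.
$$
Linear independence of characters gives $m(\Pi_\xi^+\otimes\pi_f)=m(\pi)>0$. $\square$

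\medskip

\noindent Lemmas \ref{count}, \ref{tors} and \ref{inf} prove the Main Theorem under $(*)$, with $\widetilde\Pi=\Pi_\xi^+\otimes\pi_f$.

\section{Levels with $\ell$-torsion}

We may now assume that $E=F(\zeta)$ is quadratic over $F$. By Clifford theory, $\bar\rho|_{\Gal_E}$ is either irreducible, or the sum of two non-isomorphic irreducibles of dimension two. The plan is to add auxiliary level until Lemma \ref{count} applies, and then to remove it by a second use of Lemma \ref{euler}.

\medskip

\noindent We need two facts from the Sally-Tadi\'c classification [ST], tabulated in [RS, \S2.2 and Table A.1]. Here $M$ denotes a maximal Levi subgroup.
\begin{itemize}
\item[(i)] An essentially tempered constituent of a reducible principal series is a constituent of $\Ind_{MN}^G(\eta\,\mathrm{St}_M)$, for some $M$ and some character $\eta$ of $M$.
\item[(ii)] Let $\pi_M$ be the unramified representation of $M$ with parameter $\vartheta$. If $\vartheta\circ\alpha^\vee\neq|\cdot|^{\pm1}$ for all roots $\alpha$ outside $M$, then $\Ind_{MN}^G(\pi_M)$ is irreducible.
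\end{itemize}

\begin{thm}\label{ram}
For $\pi$ as in Lemma \ref{temp}, the component $\pi_w$ is essentially tempered.
\end{thm}

\noindent{\it Proof}. By [GT, Theorem 7.4.1], $\pi_w$ lies in the packet attached to $\Sigma_w$.\footnote{The results of [GT] rest on those of [Ar2]. The ingredients of the latter which were long outstanding are supplied by the preprints [AGI] and [HD].} Since $\Sigma$ is cuspidal, regular algebraic and essentially self-dual, $\Sigma_w$ is essentially tempered; see [Car] and [BGGT, Theorem 2.1.1]. $\square$

\subsection{An idempotent at $w$}

Let $K(w)$ be the kernel of $G(\OO_w)\to G(\F_w)$. Let $e\in\OO[G(\F_w)]$ be a primitive idempotent belonging to the trivial mod $\lambda$ representation. Thus $\dim e\pi^{K(w)}$ is the multiplicity of the trivial representation in the reduction of $\pi^{K(w)}$.

\begin{lem}\label{idem}
If $\vartheta$ has $\ell$-power order on $T(\OO_w)$, then $\dim e\,\Ind(\vartheta)^{K(w)}=1$. Conversely, an irreducible essentially tempered $\pi$ with $e\pi^{K(w)}\neq0$ equals such an $\Ind(\vartheta)$.
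\end{lem}

\noindent{\it Proof}. The reduction of $\Ind(\vartheta)^{K(w)}$ is the space $X$ of functions on the flag variety over $\F_w$. Suppose $X_1/X_2$ is a trivial composition factor. The group $I'/K(w)$ has order prime to $\ell$, so a generator lifts to an $I'$-fixed vector of $X_1$. This vector is fixed by $B(\F_w)$, by the Bruhat decomposition. The index of $B(\F_w)$ is $8$ mod $\ell$, so we can average and get an invariant lift. Hence the constants lie in $X_1$ but not in $X_2$. This happens at exactly one step of a composition series.

If $e\pi^{K(w)}\neq0$ then $\pi^{I'}\neq0$, so by (\ref{jac}) $\pi$ is a constituent of such an $\Ind(\vartheta)$. Suppose the latter is reducible, and take $\eta$ as in (i). Then $\Ind(\vartheta)$ is the sum of $\Ind_{MN}^G(\eta)$ and $\Ind_{MN}^G(\eta\,\mathrm{St}_M)$ in the Grothendieck group. The reduction of the first summand contains the constants. So $e$ kills the second, and hence kills $\pi$. This is a contradiction. $\square$

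\subsection{Auxiliary places}

Let $v\notin S$ split in $E$, so that $q_v\equiv1$ (mod $\ell$). With $\varpi$ a uniformizer, put
$$
x_1=\diag(\varpi,\varpi,1,1),\quad x_2=\diag(\varpi,1,\varpi,1),\quad x_3=\varpi x_2^{-1},\quad x_4=\varpi x_1^{-1}.
$$
If $\Pi_v$ has parameter $\vartheta$, the eigenvalues of $\bar\rho(\Frob_v)$ are the reductions $a_j$ of $q_v^{3/2}\vartheta(x_j)$. They satisfy $a_1a_4=a_2a_3=\nu(\Frob_v)$, for a Galois character $\nu$ determined by $\omega$. We may reorder them by $W$. We call $v$
\begin{itemize}
\item a {\it Siegel place} if, in some ordering, $a_1$ is a simple eigenvalue,
\item a {\it Klingen place} if, in some ordering, $a_1=a_2\neq a_3=a_4$.
\end{itemize}
Fix such an ordering. Let $MN$ be the Siegel or Klingen parabolic accordingly, and let $P_v$ be its parahoric. The character $t_1t_2/\mu$, respectively $t_1^2/\mu$, extends to a map $P_v\to\F_v^*$. Let $P_v'$ be the inverse image of the prime-to-$\ell$ part.

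\medskip

\noindent Let $U_1$ and $U_2$ be the double coset operators of $x_1$ and $x_1x_2$. By the Iwahori factorization, they have the same coset representatives, in $MN$, at the levels $P_v$ and $P_v'$. They commute, and (\ref{jac}) carries them to the corresponding operators for $M$, up to the modulus character [BK, \S\S6--7]. Put
$$
(u_1,u_2)=(a_1,\ a_1a_2+a_1a_3),\quad\text{respectively}\quad(u_1,u_2)=(a_1+a_2,\ a_1a_2).
$$

\begin{lem}\label{old}
The space $\Pi_v^{P_v}$ contains an eigenvector for $(U_1,U_2)$ with eigenvalues lifting $(u_1,u_2)$. Any irreducible $\pi$ with central character $\omega_v$ and such an eigenvector in $\pi^{P_v}$ is unramified.
\end{lem}

\noindent{\it Proof}. Let $\vartheta$ be any unramified character with $q_v^{3/2}\vartheta(x_j)$ lifting $a_j$. The values of the coroots outside $M$ reduce to ratios $a_i/a_j\neq1$, so they differ from $q_v^{\pm1}$. By (ii), $\Ind_{MN}^G(\pi_M)$ is irreducible, so it is the unramified constituent of $\Ind(\vartheta)$. It has an eigenvector as required, since $\pi_M$ is a quotient of its normalized Jacquet module. This proves the first claim.

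By (\ref{jac}), a representation $\pi$ as in the second claim is a constituent of such an $\Ind(\vartheta)$. The eigenvalues of $U_1$ on the four-dimensional space $\Ind(\vartheta)^{P_v}$ reduce to $a_1,a_2,a_3,a_4$, respectively to $a_1+a_2$, $a_1+a_3$, $a_2+a_4$, $a_3+a_4$. In each list $u_1$ occurs once. So $\pi$ is the unramified constituent. $\square$

\medskip

\noindent By Chebotarev's theorem, we can choose a finite set $Q$ of Siegel and Klingen places, whose Frobenius elements over $E$ represent every class of either kind in the finite group $(\bar\rho,\nu)(\Gal_E)$. Define $K_0^w$ and $K_1^w$ by replacing $K_v$ by $P_v$, respectively $P_v'$, for all $v\in Q$. At these places, replace the spherical operators in $\T$ by $U_1$ and $U_2$. Let $\n$ be the maximal ideal given by $\m$ and the $(u_1,u_2)$. Lemmas \ref{euler} and \ref{count}, and their proofs, are unchanged if we localize everything at $\n$.

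\subsection{Fixed points}

\begin{lem}\label{smith}
The groups $K=K_1^wJ_\alpha$ are good for $\n$.
\end{lem}

\noindent{\it Proof}. Suppose not. Then for some $i>6d$ there is a nonzero class $c\in H^i(\Gamma,\bar\MM(K))$ killed by $\n$. We extract a Galois character from $c$, and show that it cannot exist.

\medskip

\noindent{\it Step 1: Restriction to fixed points.} For $\gamma\in\Gamma$ of order $\ell$, let $D$ be its centralizer, and let $\bar\MM_\gamma$ be the product of the $\bar\Lambda_x$ over the fixed set $\Omega^\gamma$. Consider the restriction map
$$
r_\gamma:H^i(\Gamma,\bar\MM(K))\longrightarrow H^i(D,\bar\MM_\gamma)={\bigoplus}_{x\in D\backslash\Omega^\gamma}H^i(D\cap\Gamma_x,\bar\Lambda_x).
$$
The target is finite-dimensional, since an arithmetic group has finitely many classes of torsion elements, and their centralizers are arithmetic. The finite $\ell$-subgroups of $\Gamma_x$ have order at most $\ell$, as one sees at $w$. By [Bro, X.7.4], the cohomology of such a group above degree $6d$ is detected on the normalizers of the subgroups of order $\ell$. It is then detected on their centralizers, which have index prime to $\ell$. So we can fix $\gamma$ with $r_\gamma c\neq0$.

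For $t\in\T$, define $t_\gamma$ on $\bar\MM_\gamma$ by extending by zero, applying $t$, and restricting. We claim that $r_\gamma t=t_\gamma r_\gamma$ in degree $i$. On coefficients, the difference factors through the product of the $\bar\Lambda_y$ over the pairs $(x,y)$ related by $t$, with $x\in\Omega^\gamma$ and $y\notin\Omega^\gamma$. The only subgroup of order $\ell$ in $D\cap\Gamma_x$ is $\langle\gamma\rangle$, and it moves $y$. So the stabilizers in $D$ of these pairs have no $\ell$-torsion, and the product has no cohomology in degree $i$. This proves the claim. Thus $r_\gamma c$ is an eigenvector of all the $t_\gamma$, with the eigenvalues given by $\n$.

\medskip

\noindent{\it Step 2: The character.} Lift $\gamma$ to $\Sp_4(F)$, as in Lemma \ref{tors}. The algebra $F[\gamma]$ is $E$ in case (a) of (\ref{types}), and $E\times F$ in case (b). For a finite idele $y$ of $E$, put $j(y)=y$, respectively $j(y)=(y/\bar y,1)$. This is a central element of the centralizer of $\gamma$ in $G(\A_F^f)$. Let $y$ act on $\bar\MM_\gamma$ by
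$$
(yf)(g)=j(y)_\ell^{-1}f(j(y)g).
$$
The action commutes with $D$ and with the $t_\gamma$. It is trivial on an open subgroup, because $D\backslash\Omega^\gamma$ is finite. Moreover $E^*$ acts through the center of $D$, hence trivially on cohomology. Choose an eigenvector for this action in the simultaneous eigenspace of the $t_\gamma$ containing $r_\gamma c$. By class field theory, we obtain a character $\psi:\Gal_E\to\bar\F_\ell^*$.

\medskip

\noindent{\it Step 3: Its values.} Let $u$ be a place of $E$ above a split place $v$, which is either in $Q$ or outside $S$. Let $g$ represent a point of $\Omega^\gamma$. By Sylow's theorem, we may choose $g$ so that $\gamma_0=g_v^{-1}\gamma g_v$ is a diagonal element of the level group at $v$. Its centralizer $M_0$ is a Levi subgroup. The element $z=g_v^{-1}j(\varpi_u)g_v$ is central in $M_0$, and is $W$-conjugate to $x_1$ in case (a), and to $x_1x_2^{-1}$ in case (b). We compute with the functions $m\mapsto f(gm)$ on $M_0(F_v)$. On these, $\varpi_u$ acts as translation by $z$.

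First let $v\notin Q$, and let $M_0N_0$ be a parabolic subgroup. Conjugation by $\gamma_0$ fixes only the trivial coset in $N_0(F_v)/N_0(\OO_v)$, and its other orbits have size $\ell$. By the Iwasawa decomposition, $t_\gamma$ therefore acts by the restriction of the spherical function $t$ to $M_0$, and this restriction is the constant term of $t$ mod $\ell$. Modulus characters are trivial mod $\ell$. So under the Satake isomorphisms, $t\mapsto t_\gamma$ is the inclusion of the $W$-invariants of $k[T(F_v)/T(\OO_v)]$ into the $W_{M_0}$-invariants. Now $z$ is a root of $\prod_{z'\in Wz}(X-z')$, whose coefficients are $W$-invariant. Evaluate this relation on our eigenvector, and apply Chebotarev's theorem. For every $\sigma\in\Gal_E$, with $a_j$ the eigenvalues of $\bar\rho(\sigma)$, we get
\begin{equation}\label{val}
\text{(a)}\ \ \psi(\sigma)\in\{a_1,a_2,a_3,a_4\},\qquad\text{(b)}\ \ \psi(\sigma)\in\{(a_1/a_2)^{\pm1},(a_1/a_3)^{\pm1}\}.
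\end{equation}
Case (a) is impossible by Lemma \ref{eig}. So we are in case (b), and (\ref{val}) shows that $\psi$ factors through $(\bar\rho,\nu)(\Gal_E)$.

Next let $v\in Q$. At a Siegel place, $P_v'$ contains no diagonal element of type (b). Hence $Q$ has no Siegel places. At a Klingen place, $\gamma_0=\diag(1,\zeta^{\pm1},\zeta^{\mp1},1)$ and $z=(x_1x_2^{-1})^{\pm1}$. Write $n(b)=1+bE_{14}$. This is the only root subgroup of $B$ on which $\gamma_0$ acts trivially. So the cosets fixed by $\gamma_0$ are
$$
n(b)x_1,\ n(b)x_2\quad(b\bmod\varpi)\ \text{ in }U_1,\qquad n(b)x_1x_2\quad(b\bmod\varpi^2)\ \text{ in }U_2.
$$
Multiplying out gives $(U_1)_\gamma^2=(z+2+z^{-1})(U_2)_\gamma$. Since $u_1^2=4u_2\neq0$, it follows that $\psi(\Frob_u)=1$.

\medskip

\noindent{\it Step 4: The contradiction.} As $Q$ has no Siegel places, no $\bar\rho(\sigma)$ with $\sigma\in\Gal_E$ has a simple eigenvalue. Up to $W$, three possibilities remain:
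\begin{itemize}
\item all the $a_j$ are equal, and $\psi(\sigma)=1$ by (\ref{val});
\item $a_1=a_2\neq a_3=a_4$, and $\psi(\sigma)=1$ by the choice of $Q$;
\item $a_1=a_4=-a_2=-a_3$, and $\psi(\sigma)=-1$ by (\ref{val}).
\end{itemize}
In each case the eigenvalues are $a,a,b,b$, with $ab=\delta(\sigma)$ for the character $\delta=\psi\nu$. Comparing eigenvalues, we find in the Grothendieck group of $\Gal_E$ that
$$
3\,[\wedge^2\bar\rho]=[\mathrm{Sym}^2\bar\rho]+8\,[\delta].
$$
So $\delta$ occurs at least three times in $\wedge^2\bar\rho$.

The representation $\wedge^2\bar\rho$ of $\Gal_F$ is semisimple. Indeed, by the Klein correspondence, a nonzero subspace which is totally isotropic for the wedge pairing determines a nonzero proper subspace of $\bar\rho$. Hence every $\Gal_F$-stable subspace is nondegenerate, and has a stable complement. The restriction to the normal subgroup $\Gal_E$ is then semisimple too. It follows that $\Hom_{\Gal_E}(\bar\rho^\vee\otimes\delta,\bar\rho)$ has dimension at least three. But $\bar\rho|_{\Gal_E}$ is multiplicity-free of length at most two. $\square$

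\subsection{End of the proof}

By Lemma \ref{old}, $\Pi$ contributes to $\cS(K_1^wI')_\n$. By Lemmas \ref{smith} and \ref{count}, so does a representation with a full principal series at $w$. Lemma \ref{idem} then gives $e\,\cS(K_1^wK(w))_\n\neq0$. Consequently,
$$
e\,\cS(K_0^wK(w),\theta)_\n\neq0
$$
for some character $\theta$ of the abelian $\ell$-group $K_0^w/K_1^w$. The level $K_0^wK(w)$ is good, since $K(w)$ has pro-order prime to $\ell$. The proof of Lemma \ref{euler}, applied to the direct summand cut out by $e$, allows us to replace $\theta$ by $1$.

\medskip

\noindent Let $\pi$ contribute to $e\,\cS(K_0^wK(w))_\n$. It is unramified at the places of $Q$ by Lemma \ref{old}, so $\pi_v^{K_v}\neq0$ for all finite $v\neq w$. By Theorem \ref{ram} and Lemma \ref{idem}, $\pi_w$ is a full, at most tamely ramified, principal series. By Lemma \ref{inf}, we may take $\widetilde\Pi=\Pi_\xi^+\otimes\pi_f$. This proves the Main Theorem in all cases. $\square$

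\end{document}
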